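# The largest axion-mediated photon-to-photon transition amplitude in a resonator of given size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axion dark matter can transfer photons between two modes of a resonator, at a rate proportional to the square of a form factor $\eta$. The recently proposed dielectric spheres have $\eta\approx\epsilon^{-1/2}$, and a cavity built for this purpose reaches $\eta\approx0.9$. We determine how large $\eta$ can be. Every passive, nonmagnetic, shielded resonator of diameter $d$ obeys $\eta^2\le1-(\pi/\omega d)^2$ for $\omega d\ge\sqrt2\,\pi$, whatever its shape and filling. An exactly solvable twisted resonator shows that the constant $\pi$ is optimal. We also prove that degenerate modes of isotropic layered spheres have a deficit $1-\eta$ of order at least $1/\omega d$. Polarization-selective shells remove this obstacle: a sphere with $N-1$ ideal shells has exactly degenerate modes with $\eta\ge\cos(\pi/2N)$, and their splitting can be tuned through zero. With two shells, the transition rate at given size, stored energy and linewidth is within a factor 1.9 of the limit for all resonators, and four times that of the standard cylindrical and hybrid-mode cavities.

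## I. Introduction

The axion was introduced to explain why the strong interaction conserves $\mathcal{CP}$ [1], and it has become a leading candidate for dark matter. Its mass is unknown and its coupling to light is very weak, so most searches rely on a resonator. A conventional haloscope converts axions into photons in a static magnetic field [2]. In an upconversion, or heterodyne, search one mode of the resonator is pumped instead, and the axion transfers photons to a second mode whose frequency differs by the axion mass [3–6].

The geometry enters this process through a form factor $\eta$, which measures the overlap between the magnetic field of one mode and the electric field of the other. The usual mode pairs of cylindrical cavities have $\eta\approx0.4$–$0.5$ [4–6], and cavities for such searches are under active development [7]. Corrugated walls do better. A toroidal corrugated guide approaches $\eta=1$ as it becomes infinitely large [6], and a hybrid-mode prototype has an estimated $\eta\approx0.9$ [8]. Chiral cavities, in which a single mode serves as both pump and signal, are being optimized numerically [9,10]. The general restrictions known to us are the Cauchy–Schwarz inequality $\eta\le1$, the associated sum rules, and the parametric suppression of $\eta$ in resonators much smaller than a wavelength [6,11].

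Almpanis [12] recently brought spherical dielectric resonators into this picture. He derived the selection rule $\mathrm{TE}_{\ell m}\leftrightarrow\mathrm{TM}_{\ell m}$ and calculated the transition rate for a homogeneous sphere. In that scheme the amplitude carries a factor $1/\sqrt\epsilon$, and the accessible mass is set by the radius. This raises the question of how much a different resonator of the same size could gain.

Here we answer this question for resonators of any shape. Section II specifies the resonators and their modes, and Sec. III expresses the transition rate through $\eta$. In Sec. IV we prove the size limit on $\eta$ and the resulting limit on the rate. Section V shows that the limit on $\eta$ is asymptotically attained, that isotropic spheres fall short of it, and that spheres with polarization-selective shells come close. The last section summarizes the results. We set $\hbar=c=\epsilon_0=\mu_0=1$.

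## II. Photonic modes of a shielded resonator

We consider a region enclosed by a perfectly conducting shield. Its diameter $d$ is the largest distance between two of its points. The filling is nonmagnetic and lossless, with a real symmetric permittivity tensor $\epsilon(\mathbf r)\ge1$. It may also contain perfect conductors, including dense arrays of thin wires or plates. As usual, we idealize these as conducting perfectly in prescribed directions and not at all in the others [13].

A mode of frequency $\omega$ has a real electric profile $\mathbf e$ that satisfies

$$\nabla\times\nabla\times\mathbf e-\omega^2\epsilon\,\mathbf e=\mathbf j. \tag{1}$$

Here $\mathbf j$ is proportional to the current in the conductors. It flows only in conducting directions, along which $\mathbf e$ vanishes. The tangential part of $\mathbf e$ is continuous and is zero on the shield. Hence $\mathbf e$, extended by zero to all space, has a square-integrable curl.

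We normalize $\int\mathbf e\cdot\epsilon\mathbf e=1$ and write $\|\cdot\|$ for the $L^2$ norm. Multiplying Eq. (1) by $\mathbf e$ and integrating gives $\|\nabla\times\mathbf e\|=\omega$. The general limit will use only

$$\|\mathbf e\|\le1,\qquad\|\nabla\times\mathbf e\|\le\omega. \tag{2}$$

These inequalities also hold in passive dispersive media, such as plasmas and London superconductors. For $\epsilon=1+\sum_nF_n/(\omega_n^2-\omega^2)$ with $F_n\ge0$, the normalization involves $\tilde\epsilon=\partial(\omega^2\epsilon)/\partial\omega^2$ in place of $\epsilon$. Differentiation gives $\tilde\epsilon\ge1$ and $\tilde\epsilon\ge\epsilon$, and Eq. (2) follows.

For a sphere with scalar $\epsilon(r)$ we choose units in which $\omega=1$ and write $x$ for the radial coordinate. Let $Y$ be a real normalized spherical harmonic of degree $\ell$, and define

$$L=\ell(\ell+1),\qquad b=L/x^2,\qquad\mathbf X=\mathbf r\times\nabla Y/\sqrt L,\qquad\mathbf Z=\hat{\mathbf r}\times\mathbf X.$$

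The two polarizations are

$$\begin{aligned}
x\,\mathbf e_{\rm TE}&=u\mathbf X,&x\,\nabla\times\mathbf e_{\rm TE}&=w\mathbf Z-\sqrt b\,uY\hat{\mathbf r},\\
x\,\mathbf e_{\rm TM}&=y\mathbf Z-\sqrt b\,(v/\epsilon)Y\hat{\mathbf r},&x\,\nabla\times\mathbf e_{\rm TM}&=v\mathbf X,
\end{aligned} \tag{3}$$

with radial equations

$$u'=w,\qquad w'=(b-\epsilon)u,\qquad v'=\epsilon y,\qquad y'=(b/\epsilon-1)v. \tag{4}$$

On the shield, $u=y=0$.

## III. Axion-photon interaction

The interaction Lagrangian density is $g\,\alpha\,\mathbf E\cdot\mathbf B$, where $\alpha$ is the axion field and $g$ the coupling constant. For dark matter of density $\rho_\alpha$ and mass $m_\alpha$, the field is uniform over the resonator and $\dot\alpha=\sqrt{2\rho_\alpha}\cos m_\alpha t$. Up to a total derivative, the interaction equals $\frac12g\dot\alpha\,\mathbf A\cdot\nabla\times\mathbf A$.

We expand $\mathbf A=\sum_n(2\omega_n)^{-1/2}(\hat b_n+\hat b_n^\dagger)\mathbf e_n$ and keep the term that is resonant at $|\omega_{\rm f}-\omega_{\rm i}|=m_\alpha$. The one-photon matrix element between the initial and final modes is then

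$$|G|=\frac{g\sqrt{2\rho_\alpha}}{4\sqrt{\omega_{\rm i}\omega_{\rm f}}}\,|h|,\qquad h=\int\mathbf e_{\rm f}\cdot\nabla\times\mathbf e_{\rm i}=\int\mathbf e_{\rm i}\cdot\nabla\times\mathbf e_{\rm f}. \tag{5}$$

We define

$$\omega^2=\tfrac12(\omega_{\rm i}^2+\omega_{\rm f}^2),\qquad\eta=\frac{|h|}{\omega},\qquad M=\frac{\eta^2}{\omega d}. \tag{6}$$

For degenerate modes of an empty cavity, $\eta$ is the form factor $C_{\rm sig}$ of Ref. [8], and $\eta^2$ is the overlap $C_{01}$ of Ref. [6].

Let the pump store an energy $U$, and let the final mode have a linewidth $\kappa$ larger than that of the axion. The golden rule gives the rate

$$\Gamma=\frac{4|G|^2}{\kappa}\frac U{\omega_{\rm i}}=\frac{g^2\rho_\alpha Ud}{2\kappa}\,M\,\frac{\omega^3}{\omega_{\rm i}^2\omega_{\rm f}}. \tag{7}$$

The last factor tends to one for $m_\alpha\ll\omega$, and we recover the known signal power [5,6]. Thus $M$ determines the rate at given size, stored energy and linewidth.

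We note one difference from Ref. [12], whose Eq. (16) contains the combination $\mathbf B_{\rm f}^*\cdot\mathbf E_{\rm i}-\mathbf E_{\rm f}^*\cdot\mathbf B_{\rm i}$. The Lagrangian produces the sum of these two terms. By Faraday's law, the integral of the sum is proportional to $\omega_{\rm f}-\omega_{\rm i}$, as required if a constant axion field is to have no effect. The integral of the difference is proportional to $\omega_{\rm f}+\omega_{\rm i}$, which is about 40 times larger for the benchmark of Ref. [12]. Lasenby raised a similar point about an earlier proposal [6]. The selection rule is unaffected, and we use Eq. (5) for every resonator compared below.

## IV. Limit on axion-mediated photonic transitions

A form factor of one would require a field of definite helicity and definite wavenumber. A confined field has a spread of wavenumbers, which we now quantify.

Let $\mathbf A$ and $\nabla\times\mathbf A$ be square integrable on all space and vanish outside a set of diameter $d$. Set $\Lambda=\pi/d$. We claim that

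$$\|\nabla\times\mathbf A-k\mathbf A\|\ge\Lambda\|\mathbf A\|\qquad\text{for all real }k\text{ with }|k|\ge\Lambda. \tag{8}$$

Estimates that scale with the diameter of a support are known for the scalar Helmholtz equation [14]. Here we need the exact constant, which the Radon transform provides.

To prove Eq. (8), write the wave vector as $t\mathbf n$, with $t$ real and $\mathbf n$ a unit vector. Set $\mathbf F_{\mathbf n}(t)=t\,\hat{\mathbf A}(t\mathbf n)$, where $\hat{\mathbf A}$ is the Fourier transform. Each wave vector is counted twice, so Plancherel's theorem reads

$$\begin{aligned}
\|\mathbf A\|^2&=\frac1{16\pi^3}\int d\mathbf n\int dt\,|\mathbf F_{\mathbf n}|^2,\\
\|\nabla\times\mathbf A-k\mathbf A\|^2&=\frac1{16\pi^3}\int d\mathbf n\int dt\,|it\,\mathbf n\times\mathbf F_{\mathbf n}-k\mathbf F_{\mathbf n}|^2.
\end{aligned} \tag{9}$$

Fix a direction for which both inner integrals are finite, as they are for almost every $\mathbf n$.

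The function $\hat{\mathbf A}(t\mathbf n)$ is the one-dimensional Fourier transform of $\mathbf P(s)$, the integral of $\mathbf A$ over the plane $\mathbf n\cdot\mathbf r=s$. This function vanishes outside an interval of length $d$. Therefore $\mathbf F_{\mathbf n}$ is the transform of $-i\mathbf P'$, which is square integrable and vanishes outside the same interval.

Now expand $-i\mathbf P'$ in the orthonormal eigenvectors of the Hermitian matrix $i\mathbf n\times$. They are independent of $t$ and have eigenvalues $\sigma=0,\pm1$. Call the components $f_\sigma(s)$. In the second line of Eq. (9), $|\hat f_\sigma|^2$ is weighted by $(\sigma t-k)^2$.

For $\sigma=0$ the weight is $k^2\ge\Lambda^2$. For $\sigma=\pm1$, finiteness of the integral means that $f_\sigma$ has a square-integrable derivative on the whole line. It is therefore continuous and vanishes at both ends of the interval. Wirtinger's inequality states that $\int|f'|^2\ge(\pi/d)^2\int|f|^2$ for any such function [15]. Applied to $e^{-i\sigma ks}f_\sigma$, it gives

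$$\int(\sigma t-k)^2|\hat f_\sigma|^2dt\ge\Lambda^2\int|\hat f_\sigma|^2dt.$$

Summing over $\sigma$ and integrating over $\mathbf n$ proves Eq. (8).

We now square Eq. (8) and use both signs of $k$. For real $\mathbf A$ and $k\ge\Lambda$, this yields

$$2k\left|\int\mathbf A\cdot\nabla\times\mathbf A\right|\le\|\nabla\times\mathbf A\|^2+(k^2-\Lambda^2)\|\mathbf A\|^2. \tag{10}$$

Apply Eq. (10) to $\mathbf A=\mathbf e_{\rm i}+\mathbf e_{\rm f}$ and to $\mathbf A=\mathbf e_{\rm i}-\mathbf e_{\rm f}$. The two integrals on the left differ by $4h$. When the inequalities are added, the cross terms on the right cancel, and Eq. (2) gives

$$2k|h|\le\omega^2+k^2-\Lambda^2.$$

We choose $k^2=\omega^2-\Lambda^2$ if $\omega\ge\sqrt2\Lambda$, and $k=\Lambda$ otherwise. This proves our main result: **any two modes of any resonator of Sec. II satisfy**

$$\boxed{\;\eta^2\le1-\left(\frac{\pi}{\omega d}\right)^2\quad(\omega d\ge\sqrt2\,\pi),\qquad\eta\le\frac{\omega d}{2\pi}\quad(\omega d\le\sqrt2\,\pi).\;} \tag{11}$$

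The second inequality supplies an explicit constant for the quasistatic suppression of Ref. [11]. The proof allows $\mathbf e_{\rm i}=\mathbf e_{\rm f}$, so it also bounds the helicity of a single chiral mode. In the normalization of Ref. [10], that helicity has magnitude $2\eta$.

The resulting bound on $M=\eta^2/\omega d$ is largest at $\omega d=\sqrt3\,\pi$. Hence

$$M\le\frac2{3\sqrt3\,\pi}\approx0.1225,\qquad\Gamma\le\frac{g^2\rho_\alpha Ud}{3\sqrt3\,\pi\kappa}\,\frac{\omega^3}{\omega_{\rm i}^2\omega_{\rm f}}. \tag{12}$$

No choice of shape, permittivity or mode order can exceed this rate.

## V. Results and Discussion

Throughout this section we use units in which $\omega=1$, unless $\omega$ is displayed.

### A. A resonator that reaches the limit

The proof suggests a circularly polarized standing wave with a half-sine envelope along the diameter. Standing waves with $\mathbf E\parallel\mathbf B$ are well known [16], and have been obtained in cylinders with corrugated walls [17]. The additional ingredient here is a twisted array of wires that shapes the envelope without storing energy.

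Take an integer $n\ge2$ and a radius $\rho_1>j_{11}$, where $j_{11}\approx3.832$ is the first positive zero of $J_1$. Define

$$q=\frac{j_{11}}{\rho_1},\qquad\gamma=\sqrt{1-q^2},\qquad\beta=\frac\gamma{\sqrt{n^2+1}},\qquad H=\frac\pi\beta,$$

and let $C(z)+iS(z)=\sin(\beta z)\,e^{in\beta z}$. In the cylinder $\rho<\rho_1$, $0<z<H$, we set

$$\mathbf e=J_1(q\rho)\left[\gamma S\,\hat{\boldsymbol\rho}+C\,\hat{\boldsymbol\varphi}\right]+\frac q\gamma S'J_0(q\rho)\,\hat{\mathbf z}. \tag{13}$$

Direct differentiation gives

$$\nabla\times\mathbf e=J_1(q\rho)\left[-C'\hat{\boldsymbol\rho}+\gamma^{-1}S'\hat{\boldsymbol\varphi}\right]+qCJ_0(q\rho)\,\hat{\mathbf z}, \tag{14}$$

$$\nabla\times\nabla\times\mathbf e-\mathbf e=2n\beta^2\cos(\beta z)J_1(q\rho)\left[-\gamma^{-1}\cos(n\beta z)\,\hat{\boldsymbol\rho}+\sin(n\beta z)\,\hat{\boldsymbol\varphi}\right]. \tag{15}$$

The vector in brackets in Eq. (15) is perpendicular to $\mathbf e$ at every point. Thus Eq. (1) holds with $\epsilon=1$ if the cylinder is filled with ideal wires along that vector. The wires are plane logarithmic spirals whose pitch angle changes with $z$.

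We close the side of the cylinder with a corrugated wall, that is, a dense stack of conducting annuli $\rho_1<\rho<\rho_2$. In this region we take $\mathbf e=(q/\gamma)S'(z)W(\rho)\hat{\mathbf z}$, where

$$W''+W'/\rho+W=0,\qquad W(\rho_1)=J_0(j_{11}),\qquad W'(\rho_1)=0.$$

The shield is placed at the first zero $\rho_2>\rho_1$ of $W$, and at $z=0$ and $z=H$.

The tangential electric field is continuous at $\rho_1$ and vanishes on the shield. The azimuthal magnetic field vanishes on both sides of $\rho_1$. The $z$ component of Eq. (1) holds with $j_z=0$ by the equation for $W$, so all remaining currents flow in the planes of the annuli. We have therefore constructed an exact mode.

The required integrals are

$$\int_0^HC^2=\int_0^HS^2=\frac H4,\qquad\int_0^HS'^2=\frac{\gamma^2H}4,\qquad\int_0^HCS'=-\int_0^HSC'=\frac{n\beta H}4.$$

Both $J_0^2(q\rho)$ and $J_1^2(q\rho)$ integrate over the cross section to $I=\pi\rho_1^2J_0^2(j_{11})$. The annular region contributes nothing to $\int\mathbf e\cdot\nabla\times\mathbf e$. It follows that

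$$\eta_n\equiv\frac{\int\mathbf e\cdot\nabla\times\mathbf e}{\|\mathbf e\|^2}=\frac n{\sqrt{n^2+1}}\,\frac1{1+\delta},\qquad\delta=\frac{\pi q^2}I\int_{\rho_1}^{\rho_2}W^2\rho\,d\rho. \tag{16}$$

Since $(W^2+W'^2)'\le0$, we have $|W|\le|J_0(j_{11})|$. Sturm comparison of $\sqrt\rho\,W$ with a sine gives $\rho_2-\rho_1<\pi$. Hence $\delta\le\pi q^2(\rho_1+\pi)/\rho_1^2=O(\rho_1^{-3})$.

To obtain two distinct modes, place the cylinder beside its mirror image. The mirrored mode $\bar{\mathbf e}$ has the opposite helicity. After normalization, the combinations $\mathbf e\pm\bar{\mathbf e}$ are degenerate and orthogonal, and their form factor is $\eta_n$. The whole structure has $d^2=H^2+16\rho_2^2$.

Finally, choose $\rho_1=n^{4/5}$ with $n$ large. Then $\delta=O(n^{-12/5})$ and $d=\pi n[1+O(n^{-2/5})]$, so Eq. (16) gives $1-\eta_n^2=n^{-2}[1+O(n^{-2/5})]$. For a given large diameter we take the largest $n$ that fits. Together with Eq. (11), this determines the optimum over all resonators:

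$$1-\eta_{\max}^2=\left(\frac\pi{\omega d}\right)^2\left[1+O\!\left((\omega d)^{-2/5}\right)\right]. \tag{17}$$

This resonator establishes that the constant is optimal. For simpler structures we return to the sphere.

### B. Isotropic spheres

One might hope to approach the limit by hollowing out or grading the sphere of Ref. [12]. Consider any bounded scalar profile $\epsilon(r)\ge1$ in a spherical shield of radius $R$, with a degenerate TE–TM pair of the same $Y$. Let $X=\omega R$. Equations (3) give

$$\int\epsilon u^2=\int(w^2+bu^2)=\int v^2=\int(\epsilon y^2+bv^2/\epsilon)=1,$$

$$\eta=\int uv=\int(wy+buv/\epsilon).$$

The integrals run from $0$ to $X$, and we have chosen the relative sign of the modes so that $h>0$.

Introduce the mismatches $p=u-v$, $s=w-y$ and $t=\sqrt b\,(u-v/\epsilon)$. The deficit $D=2(1-\eta)$ then has two representations,

$$D=\int\left[p^2+(\epsilon-1)u^2\right]=\int\left[s^2+t^2+(\epsilon-1)\left(y^2+bv^2/\epsilon^2\right)\right]. \tag{18}$$

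We use a variant of the radiation-pressure identity applied to cavity walls in Ref. [6]. The function

$$\Phi=x\left[w^2+(1-b)u^2-s^2\right]-uw$$

vanishes at the origin. It also vanishes on the shield, where $u=0$ and $s=w$. From Eq. (4) we have $s'=-(\epsilon-1)u-p+\sqrt b\,t$. Integrating $\Phi'$ therefore yields

$$\int(1+\epsilon)u^2=\int s^2+2\int x\left[(\epsilon-1)uy-sp\right]+2\sqrt L\int st. \tag{19}$$

We bound each product on the right by half the sum of the squares. By Eq. (18), the right side is then at most $D(1+2X+\sqrt L)$.

The Cauchy–Schwarz inequality gives $\|u\|\ge\eta$, so the left side is at least $1+\eta^2\ge2\eta$. In addition, $\int bu^2\le1$ implies $\sqrt L\le X/\|u\|\le X/\eta$. Combining these estimates, we find

$$1-\eta\ge\frac{\eta^2}{1+3\omega R}. \tag{20}$$

This holds for every $\ell$, radial order and permittivity contrast. For degenerate modes of an isotropic sphere, the deficit cannot decrease faster than the inverse size, whereas the optimum (17) decreases as its inverse square.

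### C. Spheres with polarization-selective shells

The inverse-square law is recovered if the two polarizations see different shells. Quarter-wave offsets between polarizations are used at the end walls in Refs. [5,8,17]. Here we distribute them throughout the volume.

Take $\ell=1$ and $m=0$. The TE electric field then points along the parallels, and the tangential TM electric field points along the meridians. In vacuum, both $u$ and $v$ are proportional to

$$\psi(x)=\frac{\sin x}x-\cos x,\qquad\psi''+V\psi=0,\qquad V=1-\frac2{x^2}.$$

Let $x_1<x_2<\dots$ be the positive zeros of $\psi\psi'$, and set $x_{-1}=x_0=0$. Odd indices are zeros of $\psi'$ and even indices are zeros of $\psi$. The first three are $2.7437$, $4.4934$ and $6.1168$.

We place the shield at $x_N$, with $N\ge2$. At each $x_j$ with $1\le j<N$ we place a shell of wires, along the meridians for odd $j$ and along the parallels for even $j$.

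Choose amplitudes $a_1,\dots,a_N$ and set $a_{N+1}=0$. On the cell $x_{j-2}<x<x_j$, put $v=a_j\psi$ if $j$ is odd and $u=a_j\psi$ if $j$ is even. Each function vanishes outside its cells.

At a shell of parallels, $u=0$, and the jump of $u'$ is carried by a current along the wires. At a shell of meridians, $y=v'=0$, and the jump of $v$ is likewise carried by the wires. Each polarization is perpendicular to the wires that act on the other. Both fields are thus exact modes of the same frequency.

Let $\mu_j=\int_{x_{j-1}}^{x_j}\psi^2dx$. This interval belongs to cells $j$ and $j+1$, so

$$\eta=\frac{\int uv}{\|u\|\|v\|}\ge\frac{2\int uv}{\|u\|^2+\|v\|^2}=\frac{\sum_{j=1}^N2\mu_ja_ja_{j+1}}{\sum_{j=1}^N\mu_j(a_j^2+a_{j+1}^2)}. \tag{21}$$

The weights $\mu_j$ decrease with $j$, by a classical Sturm argument [18]. The functions $f_\pm(\tau)=|\psi(x_j\pm\tau)|$ have the same initial data, and $V(x_j+\tau)>V(x_j-\tau)$. Hence $(f_+'f_--f_+f_-')'<0$ while both are positive, which gives $f_+'/f_+<f_-'/f_-$ and $f_+<f_-$. It follows that $f_+$ reaches its next zero or extremum no later than $f_-$ does. Therefore $\mu_{j+1}<\mu_j$.

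Now choose $a_j=\cos[(j-1)\vartheta]$ with $\vartheta=\pi/2N$. Then

$$T_j\equiv2a_ja_{j+1}-\cos\vartheta\,(a_j^2+a_{j+1}^2)=\sin^2\vartheta\,\cos[(2j-1)\vartheta].$$

These numbers satisfy $T_{N+1-j}=-T_j$ and are positive for $j\le N/2$. Since the weights decrease, $\sum_j\mu_jT_j\ge0$, and Eq. (21) gives

$$\eta\ge\cos\frac\pi{2N},\qquad\omega d=2x_N. \tag{22}$$

The zeros of $\psi$ solve $\tan x=x$, so $k\pi<x_{2k}<(k+\frac12)\pi$. Also $\psi\psi'<0$ at $x=k\pi$, so $x_{2k-1}<k\pi$. Thus $x_N<(N+1)\pi/2$, and

$$1-\eta^2<\frac{\pi^2}4\left(\frac\pi{\omega d-\pi}\right)^2. \tag{23}$$

For large spheres, the deficit is within a factor $\pi^2/4$ of the smallest possible one.

For small $N$ the amplitudes are easily optimized. From

$$2\int_0^x\psi^2=x(\psi'^2+V\psi^2)-\psi\psi'$$

we obtain $\mu_1=1.1385$, $\mu_2=1.0021$ and $\mu_3=0.8315$. Projecting the single TE cell onto the TM cells gives

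$$\eta^2_{N=2}=\frac{\mu_1}{\mu_1+\mu_2}=0.532,\qquad\eta^2_{N=3}=\frac{\mu_1+\mu_2^2/(\mu_2+\mu_3)}{\mu_1+\mu_2}=0.788. \tag{24}$$

The splitting is adjustable. For odd $N$, divide the radii of all shells of parallels by a common factor $k$ close to one. The TE frequency is multiplied by $k$, the TM mode is unchanged, and $\eta$ varies continuously. The resonant axion mass can therefore be tuned through zero at a fixed outer radius.

With ideal wires the cells are uncoupled, and the amplitudes $a_j$ must be set by the drive and the readout. Thin anisotropic dielectric shells can fix them instead. A shell polarizable only along the parallels, with sheet susceptibility $\chi$, changes $u'$ by $-\chi u$. Place it a small distance $\tau$ outside a zero of $u$, and take $\chi\tau=1-a_{j+2}/a_j$. Beyond it, $u=a_{j+2}\psi+O(\tau)$. The same construction works for TM, where a shell polarizable along the meridians changes $y'$ by $-V\chi y$, with $V>0$.

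For odd $N$, we put the shield at the last zero of $y$. We then choose the last TE shell so that $u$ also vanishes on the shield, which requires $\chi=1/\tau+O(1)$. The two modes remain exactly degenerate, and $\eta$ changes by $O(\tau)$. Each mode is now the unique regular solution of its radial equation.

### D. Comparison with existing resonators

Table I compares these results with earlier designs.

**Table I.** Electrical size, form factor and rate factor $M$.

| Resonator | $\omega d$ | $\eta$ | Limit (11) | $M$ |
|---|---|---|---|---|
| Mie sphere, $\epsilon=12$ [12] | 12.6 | $\approx0.29$ | – | $\approx0.007$ |
| Cylinder, TE$_{011}$/TM$_{020}$ [4,6] | 11.9 | 0.44 | 0.964 | 0.016 |
| Cylinder, TE$_{012}$/TM$_{013}$ [6] | 14.4 | 0.44 | 0.976 | 0.013 |
| Hybrid-mode prototype [8] | 52 | $\approx0.9$ | 0.998 | $\approx0.016$ |
| Sec. V C, $N=2$ | 8.99 | 0.729 | 0.937 | 0.059 |
| Sec. V C, $N=3$ | 12.23 | 0.888 | 0.966 | 0.064 |
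| Sec. V C, $N=15$ | 50.2 | $\ge0.9945$ | 0.998 | $\ge0.019$ |

The first row uses the estimate $\eta\approx\epsilon^{-1/2}$ and the frequencies quoted in Ref. [12], and does not count a shield in $d$. The cylinders are taken at degeneracy, with height-to-radius ratios 0.79 and 2.35 [6]. For the first cylinder $\eta=4\sqrt2\,j_{11}/[\pi(j_{02}^2-j_{11}^2)]$, where $j_{02}\approx5.520$ is the second zero of $J_0$. For the second, $\eta^2=0.19$ [6]. For the prototype we use its interior diagonal, its wavelength, and the form factor estimated by its designers.

The sphere with two shells nearly matches the form factor of the prototype at a quarter of its electrical size. Its value of $M$ is four times that of the three earlier metallic cavities, and lies within a factor 1.9 of the limit (12). At the size of the prototype, Eq. (22) guarantees $\eta\ge0.9945$. By Eq. (20), no degenerate pair of an isotropic sphere of that size reaches $0.988$.

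As a specific example, take the radius $R=62.5$ mm of Ref. [12] and $N=3$. The shells lie at 28.0 mm and 45.9 mm, and both modes resonate at 4.67 GHz. Reducing the radius of the second shell to 43.7 mm, or $k=1.052$, gives the splitting for $m_\alpha=1\ \mu$eV. The overlap with each TM cell follows from

$$\int_0^x\psi(kx')\psi(x')\,dx'=\frac{\psi(kx)\psi'(x)-k\psi'(kx)\psi(x)}{k^2-1},$$

and optimal amplitudes give $\eta\approx0.88$. At equal stored energy and linewidth, the rate is about nine times that of the homogeneous sphere.

These comparisons concern the coupling only. Our constructions use ideal shells, and we have not calculated their losses or peak fields, which limit $\kappa$ and $U$ in practice. The two modes of Sec. V C have pointwise orthogonal electric fields and pointwise orthogonal magnetic fields, so the form factor for mixing by wall vibrations [8] vanishes. A twist of the meridian wires would, however, couple them. We therefore make no sensitivity projection.

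## VI. Conclusions

We have shown that the size of a passive, nonmagnetic, shielded resonator limits its form factor for axion-mediated photonic transitions to $\eta^2\le1-(\pi/\omega d)^2$ for $\omega d\ge\sqrt2\,\pi$, and that the constant is optimal. The same argument bounds the transition rate at given size, stored energy and linewidth. Degenerate modes of isotropic spheres cannot attain the inverse-square law. Spheres with interleaved polarization-selective shells do attain it, while removing the $1/\sqrt\epsilon$ penalty and freeing the axion mass from the radius. The largest possible rate factor $M$ lies between 0.064 and 0.123, and its exact value remains open.

## VII. Data Availability Statement

No data were generated. The numbers quoted follow from the formulas above and from the cited references.
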